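\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\def\obs{\medskip\noindent{\bf Remark. }}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\bP{\mathbf{P}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cD{\mathcal{D}}
\def\cX{\mathcal{X}}
\def\m{\mathfrak{m}}
\def\fy{\varphi}
\def\vt{\vartheta}
\newcommand\cp[1]{\mathbb{CP}^{#1}}

\begin{document}

\title{Closed ambients in the LeBrun correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS classification: 53C28, 53C25, 53C18, 32G05.}

\begin{abstract}
The LeBrun correspondence realizes an analytic conformal 3-manifold as
the pole of a self-dual Einstein metric on a germ of a 4-manifold. We
prove that, to any finite order at a point, the germ can be replaced by
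a closed 4-manifold. Moreover, this manifold can be chosen to have any
given closed simply-connected 4-manifold as a connected summand. The
proof is a gluing construction for compact twistor spaces with a
holomorphic contact structure.
\end{abstract}

\maketitle

\section{Introduction}

Closed self-dual Einstein manifolds are scarce. The only ones with
positive scalar curvature are $S^4$ and $\cp2$ \cite{hi2}, those with
zero scalar curvature are covered by a torus or a K3 surface, and the
known ones with negative scalar curvature are real or complex
hyperbolic. Locally, on the contrary, such metrics abound. By the {\it
LeBrun correspondence} \cite{leb}, every analytic conformal 3-manifold
$M$ is an umbilic hypersurface in a germ of a self-dual manifold $N$,
its {\it ambient}, and the conformal class of $N$ contains an Einstein
metric with a double pole along $M$.

It is natural to ask how much of this freedom is left if the pole is
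kept but $N$ is required to be closed. The twistor space of $N$ is then
a compact complex contact threefold. There are reasons to expect
rigidity. Belgun \cite{bel} proved that the Weyl tensor of $N$ vanishes
along $M$, its normal derivative being the Cotton--York tensor of $M$.
He also proved that a single rational null-geodesic in a
complexification of $M$ forces conformal flatness. Near the round $S^3$,
only ``half'' of the conformal structures bound a self-dual Einstein
metric on the ball \cite{biq}, whereas a closed ambient has to be
complete on both sides of $M$.
\smallskip

Our main result (section 4, Theorem \ref{main}) is that there is no
rigidity at any finite order: {\it every jet of a conformal 3-manifold
occurs on the pole of a self-dual Einstein metric on a closed manifold.}
This manifold can be taken to be $m(S^1\times S^3)\#m\cp2$, for any
large $m$. More generally, one can add these summands to any closed
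conformally flat ambient, whether or not its deformations are
obstructed.

The same construction gives two topological results. Every manifold
$k(S^1\times S^3)\#n\cp2$ with $k\ge1$ is an ambient (section 4, Theorem
\ref{sums}), and {\it every closed simply-connected 4-manifold is a
connected summand of a closed ambient}, again with a prescribed jet
(section 4, Theorem \ref{summand}).
\smallskip

Einstein metrics with a pole are the {\it almost Einstein} structures of
Gover \cite{gov}. Doubles of convex cocompact hyperbolic manifolds are
closed, conformally flat examples. Other closed examples, which are not
self-dual, come from Bach-flat K\"ahler surfaces \cite{leb2}, and
self-dual ones with a cone singularity appear in \cite{dl}. Mazzeo and
Pacard \cite{mp} formed connected sums of Einstein metrics at points of
their conformal infinities. Their construction concerns one side of the
infinity and does not involve self-duality.

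Our proof adapts the singular twistor spaces of Donaldson and Friedman
\cite{df}. When the gluing points lie on the poles, these spaces carry a
logarithmic contact structure, whose deformations are governed by a line
bundle. The first obstruction to smoothing is cubic in the gluing
parameters. We cancel it by using many summands, an idea taken from
\cite{df} and from Taubes \cite{tau}, and we treat the prescribed jet as
a further obstruction. For related uses of finite-order contact
neighbourhoods of rational curves, see Ye \cite{ye}. The formulation of
Theorem \ref{summand}, and the use of reflections in its proof, are
modelled on Kapovich's theorem for conformally flat manifolds
\cite{kap}.
\medskip

Section 2 recalls the twistor description of an ambient. Section 3
constructs the summand which is used to cancel the obstructions, and
section 4 contains the gluing theorem and its applications.

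All metrics are positive definite, 4-manifolds are smooth and oriented,
and self-dual means $W^-=0$. We write $I_\ell$ for the ideal sheaf of a
curve $\ell$, and $\ell^{(r)}$ for the subspace defined by
$I_\ell^{r+1}$.

\section{Self-dual ambients and contact twistor spaces}

\begin{defi}
A {\em LeBrun pair} $(N,M)$ consists of a connected self-dual conformal
4-manifold $N$, a non-empty hypersurface $M$, closed as a subset of $N$,
and an Einstein metric of scalar curvature $-12$ in the conformal class
of $N\smallsetminus M$. Near each point of $M$ this metric must have the
form $s^{-2}g$, where $g$ is a smooth metric and $s$ is a defining
function of $M$. The pair is {\em closed} if $N$ is a closed manifold.
It is {\em flat} if it is locally isomorphic to $(S^4,S^3)$, with the
hyperbolic metric on both hemispheres.
\end{defi}

The hypersurface $M$ is then umbilic. It may be disconnected or
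one-sided. Let $Z$ be the twistor space of $N$ \cite{ahs}, $\sigma$ its
real structure, and $\ell_p$ the twistor line over $p\in N$, whose
normal bundle is $\cO(1)\oplus\cO(1)$. A contact structure on $Z$ is the
kernel of a holomorphic 1-form $\theta$ with values in a line bundle
$L$, such that $\theta\wedge d\theta$ trivializes $K_Z\otimes L^2$. Thus
$L$ has degree 2 on twistor lines. The map $V\mapsto\theta(V)$
identifies contact vector fields with sections of $L$, their {\it
Hamiltonians}. We write $\exp h$ for the time-one flow of the field with
Hamiltonian $h$.

\begin{prop}\label{corr}{\rm\cite{ward}, \cite{leb}}
(i) LeBrun pairs on a self-dual manifold $N$ correspond to the
$\sigma$-invariant contact structures on $Z$ for which some $\ell_p$ is
Legendrian. The hypersurface $M$ is the set of all such $p$.

(ii) Every germ of an analytic conformal 3-manifold is the hypersurface
of a unique germ of a LeBrun pair.
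\end{prop}

In (i), the density $s$ is the restriction of $\theta$ to the twistor
lines. It vanishes transversally because
\begin{equation}\label{scal}
\mathrm{Scal}(s^{-2}g)=s^2\,\mathrm{Scal}(g)+6s\Delta s-12|ds|^2,
\qquad\Delta=\mathrm{div}\,\mathrm{grad},
\end{equation}
is a non-zero constant; see also \cite{gov}. By (ii) and analyticity, if
$N$ is not conformally flat, then the Cotton--York tensor of $M$ is not
identically zero.

We need the Penrose transform of $K_Z\otimes L^{-1}=L^{-3}$. The bundle
$L$ may differ from the usual $\cO(2)$ by a flat line bundle of order 2,
which has no effect on the following statements.

\begin{prop}\label{penrose}{\rm\cite{hi}}
(i) Let $U\subset N$ be open. A class $\xi\in H^1(Z|_U,L^{-3})$ is
determined by the field
$$\phi(p)=\xi|_{\ell_p}\in H^1(\ell_p,\cO(-6)),\qquad p\in U.$$
This field satisfies the spin 2 equation, a first order linear equation
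with analytic coefficients and injective symbol.

(ii) If $N$ is closed and its conformal class contains a metric of
positive scalar curvature, then $H^1(Z,L^{-3})=0$. Equivalently,
$H^2(Z,L)=0$.
\end{prop}

Finally, a finite jet of $M$ can be read in a finite neighbourhood of a
line.

\begin{lem}\label{jets}
Let $\ell_p$, $\ell_{p'}$ be Legendrian twistor lines of the pairs
$(N,M)$, $(N',M')$. Suppose that an isomorphism
$\ell_p^{(r+2)}\simeq\ell_{p'}^{(r+2)}$ commutes with the real
structures and makes the contact forms proportional modulo
$I_{\ell_p}^{r+2}$. Then the conformal structures of $M$ at $p$ and of
$M'$ at $p'$ have the same $r$-jet in suitable coordinates.
\end{lem}

\begin{proof}
The complexification of $(N,p)$ is the space of deformations of $\ell_p$
in $Z$. A deformation over a local Artin algebra with $\m^{r+2}=0$ lies
in $\ell_p^{(r+1)}$, and its first neighbourhood lies in
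$\ell_p^{(r+2)}$. Hence the $(r+1)$-th neighbourhoods of $p$ and $p'$
are identified, together with their real structures and the normal
bundles of the corresponding lines. These normal bundles determine the
conformal structure, the null vectors being their sections with a zero.
The hypersurfaces correspond, since they are cut out by the restriction
of $\theta$ to the lines.
\end{proof}

\section{A closed ambient of a torus bundle}

The gluing construction needs one closed pair which is unobstructed and
not conformally flat. We use a periodic, two-sided variant of the
continued fraction metrics of Calderbank and Singer \cite{cs}, whose
conformal class is of the type introduced by Joyce \cite{joy}. It is an
ingredient for which we claim no priority, but we prove everything that
is needed about it.

\begin{prop}\label{block}
For every $n\ge1$ there is a LeBrun pair on
$$B_n=(S^1\times S^3)\#n\cp2$$
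whose conformal class contains a metric of positive scalar curvature.
\end{prop}

\begin{proof}
We recall the ansatz of Calderbank and Pedersen (\cite{cp}, Theorem 1.1,
in the form given in \cite{cs}, section 4). Let $f$ be a function of
$\zeta=\eta+i\rho$, $\rho>0$, with
$f_{\eta\eta}+f_{\rho\rho}=f_\rho/\rho$. Put
\begin{align*}
\beta_1&=f_\eta\,d\psi_1-(f-\eta f_\eta-\rho f_\rho)\,d\psi_2,\\
\beta_2&=-f_\rho\,d\psi_1-(\eta f_\rho-\rho f_\eta)\,d\psi_2,\\
w&=f_\eta^2+f_\rho^2-ff_\rho/\rho,
\end{align*}
so that $\beta_1\wedge\beta_2=\rho w\,d\psi_1\wedge d\psi_2$. If $w>0$
and
\begin{equation}\label{metric}
g=w\,|d\zeta|^2+w^{-1}(\beta_1^2+\beta_2^2),
\end{equation}
then $f^{-2}g$ is self-dual and Einstein where $f\ne0$. Since $g$ is
analytic, the same orientation serves on both sides of $\{f=0\}$.
\smallskip

{\it The function $f$.} Let $\fy=(1+\sqrt5)/2$ and $\bar\fy=-1/\fy$. The
linear forms
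$$\alpha_j=(\fy^j\psi_1-\bar\fy^j\psi_2)/\sqrt5,\qquad j\in\Z,$$
satisfy $\alpha_{j+1}=\alpha_j+\alpha_{j-1}$. We let $\psi$ range over
the torus $T^2$ on which $\alpha_0,\alpha_1$ are coordinates modulo
$2\pi$. Any two of $\alpha_{j-1},\alpha_j,\alpha_{j+1}$ are then such
coordinates.

Put $y_j=(-1)^{j+1}\fy^{-2j}$, and let $I_j$ be the interval with end
points $y_{j\pm1}$. The even intervals fill $(0,\infty)$ and the odd
ones fill $(-\infty,0)$. For $y\in I_j$ set
$$\mu=\fy^j,\quad\nu=\bar\fy^j,\quad b=\mu y+\nu,\quad
e=\mu\,d\psi_1-\nu\,d\psi_2=\sqrt5\,d\alpha_j.$$
The function $b$ is continuous, because its two expressions near $y_j$
differ by $\fy^jy+\bar\fy^j$. It is increasing, it has the sign of $y$,
and $|b|$, $|\nu|$, $1/\mu$ are comparable to $|y|^{1/2}$. The value of
$\nu/\mu$ on $I_j$ belongs to $I_j$, so {\it $\nu/\mu$ is non-decreasing
on the whole line.} With the increasing substitution
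$y=\eta-\rho\cot\vt$, define
$$f=\frac{\rho^2}2\int_\R\frac{b\,dy}{|\zeta-y|^3}
=\frac12\int_0^\pi b\sin\vt\,d\vt.$$
The kernel $\rho^2|\zeta-y|^{-3}=\partial_y^2|\zeta-y|$ satisfies the
equation required of $f$. Differentiating the second integral, and
integrating $b\cos\vt$ by parts for the last coefficient, we obtain
\begin{equation}\label{beta}
\beta_1=\frac12\int_0^\pi e\sin\vt\,d\vt,\qquad
\beta_2=\frac12\int_0^\pi e\cos\vt\,d\vt.
\end{equation}
With primes denoting values at $\vt'$, this gives
$$\rho w=\frac14\iint_{\vt<\vt'}(\mu\nu'-\nu\mu')\sin(\vt'-\vt)\,
d\vt\,d\vt'>0.$$
Moreover $f_\eta>0$, and $f\to\pm\infty$ as $\eta\to\pm\infty$. So $f$
vanishes transversally along a graph $\eta=\eta(\rho)$.
\smallskip

{\it Extension to $\rho=0$.} Let $\tilde B$ be obtained from
$\{\rho\ge0,\ \zeta\ne0\}\times T^2$ by collapsing the circles
$\alpha_j=\mathrm{const}$ over each $I_j$, and the whole torus over each
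$y_j$. We check that $g$ and $f$ are smooth on $\tilde B$.

Near an interior point of $I_j$, (\ref{beta}) gives
$$\beta_1=\sqrt5\,d\alpha_j+\rho^2\epsilon_1,\qquad
\beta_2=\rho\,\epsilon_2,$$
where the $\epsilon_i$ are combinations of $d\psi_1,d\psi_2$ with
coefficients smooth in $(\eta,\rho^2)$. The functions $f$ and $w$ are
also smooth in $(\eta,\rho^2)$, and
$$w(\eta,0)=\frac12\int_\R(\fy^j\nu-\bar\fy^j\mu)\,
\frac{y-\eta}{|y-\eta|^3}\,dy>0.$$
As $\sqrt5\,d\alpha_j\wedge d\alpha_{j+1}=\pm d\psi_1\wedge d\psi_2$, we
have $\epsilon_2=\pm w\,d\alpha_{j+1}$ modulo $d\alpha_j$ at $\rho=0$.
Hence (\ref{metric}) is a smooth metric in the coordinates
$(\eta,\alpha_j,\rho e^{i\alpha_{j+1}})$.

Near $y_j$, write $\zeta-y_j=(u+iv)^2$ with $u,v\ge0$, and put
$R=u^2+v^2$. Let $e_\pm=\sqrt5\,d\alpha_\pm$ be the values of $e$ to the
right and to the left of $y_j$. Then
$$\beta_1=\frac{u^2e_++v^2e_-}R+\rho^2\epsilon_1,\qquad
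\beta_2=\frac{uv(e_--e_+)}R+\rho\,\epsilon_2,$$
with $\epsilon_i$ smooth in $(u^2,v^2)$. It follows that
$w=\sqrt5\,k/(2R)$, where $k$ is smooth in $(u^2,v^2)$ and $k(0)=1$, and
that
$$\frac g{2\sqrt5}=k\,(du^2+dv^2)+
k^{-1}\big(u^2d\alpha_+^2+v^2d\alpha_-^2+u^2v^2S\big).$$
Here $S$ is a quadratic form in $d\alpha_\pm$, smooth in $(u^2,v^2)$. By
the smoothness already proved along $u=0$, the coefficients of $du^2$
and of $u^2d\alpha_+^2$ agree there. Their difference is therefore
divisible by $u^2$, and the same holds for $v$. Since $u^2d\alpha_+$ and
$v^2d\alpha_-$ are smooth forms in the coordinates
$(ue^{i\alpha_+},ve^{i\alpha_-})$, the metric $g$ is smooth. So is $f$,
which is an affine function of $\eta$ and $R$ plus $\rho^2$ times a
smooth function. On $\rho=0$ we have $f=b\ne0$. Thus
$(\tilde B,\{f=0\})$ is a LeBrun pair.
\smallskip

{\it The quotient.} The map
$$\gamma(\zeta,\psi_1,\psi_2)=
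(-\bar\zeta/\fy^2,\ \psi_1/\fy,\ \psi_2/\bar\fy)$$
sends $I_j$ to $I_{j+1}$ and satisfies $\gamma^*\alpha_{j+1}=\alpha_j$.
Therefore
$$\gamma^*f=-f/\fy,\quad\gamma^*\beta_1=\beta_1,\quad
\gamma^*\beta_2=-\beta_2,\quad\gamma^*g=\fy^{-2}g.$$
It reverses the orientations of both the half-plane and the torus, so it
preserves that of $\tilde B$. Hence $B_n=\tilde B/\langle\gamma^n\rangle$
is a closed pair, whose hypersurface is a torus bundle over the circle.

A half-circle $|\zeta|=\mathrm{const}$ which misses the $y_j$ joins some
$I_j$ to $I_{j+1}$. Its preimage is a 3-sphere with the linear torus
action. The $\gamma$-translates of this sphere cut $\tilde B$ into
pieces with one fixed point each. Capping a piece with two balls gives a
$T^2$-manifold over a triangle, which is $\cp2$ up to orientation
\cite{or}. All pieces have the same orientation, and a closed self-dual
manifold has non-negative signature. Thus
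$B_n=(S^1\times S^3)\#n\cp2$.

On $T^2$-invariant functions the Laplacian of $g$ is
$w^{-1}(\partial_\eta^2+\partial_\rho^2+\rho^{-1}\partial_\rho)$. By
(\ref{scal}), the scalar curvature of $f^{-2}g$ is
$f^2\,\mathrm{Scal}(g)-12$. This is constant and $f$ has zeros, so
$\mathrm{Scal}(g)=0$. The metric $|\zeta|^{-1}g$ descends to $B_n$, and
for $\rho>0$ its scalar curvature is
$$-6|\zeta|^{3/2}\Delta|\zeta|^{-1/2}=\frac3{2w|\zeta|}>0.$$
Being non-negative and not identically zero, it can be made positive by
a conformal change.
\end{proof}

\section{Connected sums of closed ambients}

\subsection{The neighbourhood of a Legendrian twistor line}
The twistor space of $(S^4,S^3)$ is $\bP=\cp3$, with coordinates
$[x:y]$, $x,y\in\C^2$, and
$$\theta=x\cdot dy-y\cdot dx,\qquad\sigma[x:y]=[jx:jy],\qquad
j(x_0,x_1)=(-\bar x_1,\bar x_0).$$
The Legendrian lines $\ell=\{y=0\}$ and $\ell'=\{x=0\}$ lie over two
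points $0,\infty\in S^3$. The projection $\bP\smallsetminus\ell'\to\ell$
is the 1-jet bundle of $L|_\ell$ with its standard contact structure.
The dilations $\delta_t[x:y]=[x:ty]$ are its scalar multiplications.

Let $(N,M)$ be any pair and $q\in M$. Fix a real isomorphism between
$(\ell,L|_\ell)$ and $(\ell_q,L|_{\ell_q})$. By Darboux's theorem for
Legendrian submanifolds, it extends to contact charts $F_a$ from open
sets of $\bP$ covering $\ell$ into $Z$. We take the system of charts to
be $\sigma$-invariant. The rescaled transition maps
$$G_{ab}(t)=\delta_t^{-1}F_a^{-1}F_b\,\delta_t$$
are holomorphic at $t=0$. We have $G_{ab}(0)=\mathrm{id}$, because a
contact transformation of a 1-jet bundle which fixes the 0-jets is the
identity.

Let $\cD\to\C$ be the blow-up of $Z\times\C$ along $\ell_q\times\{0\}$.
Its fibre over $t\ne0$ is $Z$. The maps
$(z,t)\mapsto(F_a(\delta_tz),t)$ lift to charts of $\cD$ with transition
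maps $G_{ab}(t)$. They identify the central fibre with
$$\cD_0=\tilde Z\cup_Q\tilde\bP.$$
Here $\tilde Z$ and $\tilde\bP$ are the blow-ups along $\ell_q$ and
$\ell'$, and $Q\simeq\cp1\times\cp1$ is their common exceptional
divisor. This is the singular twistor space of $N\#S^4$ in \cite{df}.

\begin{lem}\label{log}
The form $\theta$ induces on $\cD$ a relative logarithmic 1-form with
values in $\cL=L(-\tilde\bP)$, and $\theta\wedge d\theta$ trivializes
$\omega_{\cD/\C}\otimes\cL^2$. The sheaf of vertical vector fields
preserving its kernel is isomorphic to $\cL$, compatibly with base
change. On each of $\tilde Z$ and $\tilde\bP$, the bundle $\cL$
restricts to $L(-Q)$.
\end{lem}

\begin{proof}
Away from $Q$ this is ordinary contact geometry. Take Darboux
coordinates with $\theta=dz_3-z_2\,dz_1$ and $\ell_q=\{z_2=z_3=0\}$. A
neighbourhood of $Q$ is covered by the charts
$(z_2,z_3,t)=(uz,u,uv)$ and $(z_2,z_3,t)=(u,uz,uv)$, in which
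$$\frac\theta u=\frac{du}u-z\,dz_1,\qquad\text{respectively}\qquad
\frac\theta u=dz+z\,\frac{du}u-dz_1.$$
The vertical vector fields are freely generated by $\partial_{z_1}$,
$\partial_z$, $u\partial_u-v\partial_v$, with dual basis $dz_1$, $dz$,
$du/u$. In both charts $(\theta/u)\wedge d(\theta/u)$ is, up to sign,
the product of these three forms. So the usual linear equations for the
contact field of a Hamiltonian have a unique solution over any base. The
same formulas show that, on either component, the pull-back of the
contact form vanishes exactly once along $Q$ as a logarithmic form. This
gives the last assertion.
\end{proof}

\begin{lem}\label{cubic}
The charts can be chosen so that
$$G_{ab}(t)\equiv\exp(t^3h_{ab})\pmod{t^4}.$$
The class of $(h_{ab})$ in $H^1(\bP\smallsetminus\ell',L)$ is
represented, for the covering by $\{x_0\ne0\}$ and $\{x_1\ne0\}$, by
\begin{equation}\label{state}
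h=\frac{C(y)}{x_0x_1},
\end{equation}
where $C$ is a binary quartic form. If the Cotton--York tensor of $M$
does not vanish at $q$, then $C\ne0$.
\end{lem}

\begin{proof}
Suppose that $G_{ab}(t)\equiv\exp(t^jh_{ab})$ modulo $t^{j+1}$. From
$\delta_s^{-1}G_{ab}(t)\delta_s=G_{ab}(st)$ and
$\delta_s^*\theta=s\theta$, we see that the cocycle $h_{ab}$ is
homogeneous of degree $j+1$ in $y$. It therefore defines a class in
$$H^1(\ell,\cO(1-j))\otimes S^{j+1}\C^2.$$
If this class is zero, the cocycle is the coboundary of a cochain of the
same degree in $y$, which can be made $\sigma$-invariant by averaging.
Composing the $F_a$ with the flows of this cochain, we get
$G_{ab}(t)\equiv\mathrm{id}$ modulo $t^{j+1}$. The group vanishes for
$j=1,2$, and for $j=3$ it consists of the classes (\ref{state}).

The Legendrian lines near $\ell$ in the fibres of $\cD$ form a
holomorphic family of conformal 3-manifolds, flat at $t=0$. Their
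tangent spaces at $\ell$ are identified with $H^0(\ell,L)$. For $t\ne0$,
the isomorphism with the complexification of $M$ multiplies these
tangent vectors by $t$. The Cotton--York tensor is a conformally
invariant covariant 3-tensor, so its value at $\ell$ is $t^3$ times that
of $M$ at $q$. If $C=0$, one more change of charts makes the family
trivial modulo $t^4$, and this value must vanish.
\end{proof}

\subsection{Closed ambients with a prescribed jet}
We can now prove the main result.

\begin{thrm}\label{main}
Let $(M_*,q_*)$ be a germ of a smooth conformal 3-manifold, let $r\ge0$,
and let $(A,M_A)$ be a closed flat pair, for instance $(S^4,S^3)$. For
all sufficiently large $m$, there is a LeBrun pair $(N,M)$ with
$$N=A\,\#\,m(S^1\times S^3)\,\#\,m\cp2$$
such that, at some point, the conformal structure of $M$ has the same
$r$-jet as that of $M_*$ at $q_*$.
\end{thrm}

\begin{proof}
Let $B$ be one of the pairs $B_n$ of Proposition \ref{block}. We shall
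construct the required pair on $A\#mB$; the Theorem is the case $n=1$.
By Proposition \ref{penrose}, $H^2(Z_B,L)=0$. The signature of $B$ is
not zero, so $B$ is not conformally flat, and we can fix a point $q$ of
its hypersurface where the Cotton--York tensor does not vanish. Let
$\cD_B$ be the corresponding family and $h\ne0$ its class (\ref{state}).

Replacing a metric on $M_*$ by a Taylor polynomial, we may suppose that
$M_*$ is analytic. Let $\cD_*$ be the family associated with its ambient
and the point $q_*$. Fix $p_0\in M_A$, and put
$$\cI=I_{\ell_{p_0}}^{\,r+4},\qquad E=H^2(Z_A,L\otimes\cI)^\sigma.$$
This real vector space is finite-dimensional. It will contain all the
obstructions.

A {\it frame} at $p\in M_A\smallsetminus\{p_0\}$ is an
orientation-preserving isomorphism of pairs $c$, from a neighbourhood of
$\infty$ in $S^4$ onto a neighbourhood $U\not\ni p_0$ of $p=c(\infty)$.
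It carries $h$ to a class in $H^1(Z_A|_U\smallsetminus\ell_p,L)$. Let
$\Psi(c)\in E$ be the Mayer--Vietoris coboundary of this class, for the
covering of $Z_A$ by $Z_A|_U$ and $Z_A\smallsetminus\ell_p$.

\begin{lem}\label{span}
For all large $m$ there are frames $c_1,\dots,c_m$ at distinct points,
and numbers $a_i>0$, such that the $\Psi(c_i)$ span $E$ and
$\sum a_i^3\Psi(c_i)=0$.
\end{lem}

\begin{proof}
By Serre duality, a linear form on $E$ is given by an element
$\xi\in\mathrm{Ext}^1(L\otimes\cI,K)$. This restricts to a class in
$H^1(Z_A\smallsetminus\ell_{p_0},L^{-3})$, and so defines a spin 2 field
$\phi$ on $A\smallsetminus\{p_0\}$.

The field $\phi$ determines $\xi$. Indeed, if $\phi=0$, then by
Proposition \ref{penrose} the extension
$$0\to K\to\mathcal E\to L\otimes\cI\to0$$
given by $\xi$ has a retraction $\mathcal E\to K$ outside $\ell_{p_0}$.
The retraction extends by Hartogs' theorem, so $\xi=0$.

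The coboundary of (\ref{state}) is the image of $C\in H^0(\ell',\cO(4))$
under the Gysin map, which is Serre dual to restriction to the line. In
other words, taking residues in $x_0$ and $x_1$, we have, up to a
non-zero constant,
\begin{equation}\label{residue}
\langle\xi,\Psi(c)\rangle=\langle c^*\phi(p),C\rangle.
\end{equation}
On the right is the duality between $H^1(\ell',\cO(-6))$ and
$H^0(\ell',\cO(4))$. In particular $\Psi(c)$ depends continuously on
$c$.

Suppose that $\langle\xi,\Psi(c)\rangle\ge0$ for all frames. We may
compose $c$ with the group $SO(3)$ of rotations of $S^3$ which fix $0$
and $\infty$. It acts on quartics by its irreducible 5-dimensional
representation. So the average of (\ref{residue}) over $SO(3)$ is zero,
and (\ref{residue}) vanishes for every frame. The orbit of $C\ne0$ spans
the quartics, hence $\phi=0$ on $M_A\smallsetminus\{p_0\}$. Since the
spin 2 equation has injective symbol, it expresses the normal derivative
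of $\phi$ through $\phi$ and its tangential derivatives. All derivatives
of $\phi$ therefore vanish along $M_A\smallsetminus\{p_0\}$. By
analyticity $\phi=0$, and so $\xi=0$.

Thus $0$ is an interior point of the convex hull of the $\Psi(c)$, and
hence of the convex hull of finitely many of them. This remains true if
we move these frames slightly, to make their base points distinct, and
if we add further frames. An interior point of the convex hull of a
finite set is a combination of all its elements with positive
coefficients.
\end{proof}

Fix such frames, at points $p_1,\dots,p_m$. Blow up $Z_A$ along the
$\ell_{p_i}$, $i\ge1$. The frame $c_i$ identifies a neighbourhood of the
exceptional divisor $Q_i$ with a neighbourhood of $Q$ in $\tilde\bP$, so
we can attach a copy of $\tilde Z_B$ along $Q_i$ as in $\cD_B$. The
result $Z_0$ is a singular twistor space for $A\#mB$ in the sense of
\cite{df}. It is covered by the following open sets, each of which has a
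{\it model} deformation over $\Lambda=\R[[t_1,\dots,t_m]]$:
\begin{enumerate}
\item for $1\le i\le m$, a neighbourhood $\Omega_i$ of the $i$-th copy
of $\tilde Z_B$, with the model $\cD_B$, $t=t_i$;
\item a neighbourhood $\Omega_0$ of $\ell_{p_0}$, identified by a flat
chart with a neighbourhood of $\ell$ in $\tilde\bP$, with the model
$\cD_*$, $t=t_1^4$;
\item the set $\Omega=Z_A\smallsetminus\bigcup_{i\ge0}\ell_{p_i}$, with
the trivial model.
\end{enumerate}
We take $\Omega_0,\dots,\Omega_m$ to be disjoint. On the overlaps with
$\Omega$ all the models are locally trivial families of contact
manifolds. The bundles of Lemma \ref{log} fit together into a line
bundle $\cL$ on $Z_0$, and we put $\cF=\cL\otimes\cI$.

Let $\m$ be the maximal ideal of $\Lambda$. An {\it admissible
deformation} over an Artin quotient of $\Lambda$ is a deformation of
$Z_0$ over its complexification, with a real structure, obtained by
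gluing open pieces of the models $\sigma$-equivariantly. The gluing maps
must be of the form $\exp f$, with $f\in\m\cL$ over $\Omega_i$, $i\ge1$,
and with $f\in\m I_\ell^{r+4}\cL$ over $\Omega_0$. Over $\Omega$ we
allow all contact isomorphisms which reduce to the identity. These rules
agree on the overlaps. The gluing maps over $\Omega_0$ are the identity
on $\ell^{(r+2)}$, so an admissible deformation contains the
neighbourhood $\ell^{(r+2)}$ of the model $\cD_*$.

Admissible deformations are locally isomorphic. Their local isomorphisms
lift to larger Artin quotients, since Hamiltonians do. For an extension
whose kernel $J$ is annihilated by $\m$, two such lifts differ by a
section of $\cF\otimes J$. The usual \v Cech 2-cocycle therefore gives a
complete obstruction to lifting a deformation. It lies in
$H^2(Z_0,\cF)^\sigma\otimes J$ and is natural in the extension. (As
$\sigma$ has no fixed points, the equivariant argument is the ordinary
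one on $Z_0/\sigma$.)

We claim that $H^2(Z_0,\cF)^\sigma=E$. The restriction of $\cL$ to $Q_i$
is $\cO(1,1)$, which has no higher cohomology. So $H^2(Z_0,\cF)$ is the
sum of the corresponding groups of the components. Under a blow-down,
$L(-Q)$ has direct image $L\otimes I$, where $I$ is the ideal of the
line, and no higher direct images. As $H^1(\cp1,\cO(2))=0$, the factor
$I$ does not change $H^2$. The copies of $\tilde Z_B$ thus contribute
$H^2(Z_B,L)=0$, and the remaining component contributes
$H^2(Z_A,L\otimes\cI)$.

For $\kappa\in E\otimes\Lambda$, denote by $(\kappa)$ the ideal
generated by its components.

\begin{lem}\label{kur}
There is a series $\kappa\in E\otimes\Lambda$ with
\begin{equation}\label{kappa}
\kappa\equiv\sum_{i=1}^mt_i^3\,\Psi(c_i)\pmod{\m^4},
\end{equation}
and a compatible system of admissible deformations over the algebras
$\Lambda/((\kappa)+\m^j)$, $j\ge3$.
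\end{lem}

\begin{proof}
Modulo $\m^3$, Lemma \ref{cubic} trivializes the models on all the
overlaps $\Omega\cap\Omega_i$, so they glue to an admissible
deformation. Modulo $\m^4$, the model on $\Omega\cap\Omega_0$ is still
trivial, while for $i\ge1$ the model on $\Omega\cap\Omega_i$ differs
from the trivial one by the class $t_i^3h$. The obstruction to lifting
to $\Lambda/\m^4$ is the Mayer--Vietoris coboundary of these
differences. With a suitable sign convention, this is the right hand
side of (\ref{kappa}).

The rest is the standard construction of a Kuranishi map, starting from
$\kappa_3=0$. Suppose we have $\kappa_j$, and a deformation over
$\Lambda/J_j$, where $J_j=(\kappa_j)+\m^j$, whose obstruction to lifting
to $\Lambda/(\m(\kappa_j)+\m^j)$ is the class of $\kappa_j$. By
naturality, its obstruction to lifting to $\Lambda/\m J_j$ is the class
of some $\kappa_{j+1}\equiv\kappa_j$ modulo $\m^j$. So it lifts to
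$\Lambda/J_{j+1}$. We have $\m(\kappa_{j+1})+\m^{j+1}=\m J_j$, and
$J_{j+1}/\m J_j$ injects into $J_j/\m J_j$. Naturality then shows that
the lift satisfies the hypothesis for $j+1$. We take
$\kappa=\lim\kappa_j$.
\end{proof}

Substitute $t_i=\tau b_i$. Then $\tau^{-3}\kappa$ is a power series in
$\tau$ whose coefficients are polynomials in $b$, with constant term
$\sum b_i^3\Psi(c_i)$. By Lemma \ref{span}, this term vanishes at $b=a$
and has surjective differential there. The formal implicit function
theorem gives real series $t_i=a_i\tau+O(\tau^2)$ with $\kappa(t)=0$. We
thus obtain a formal admissible deformation over $\R[[\tau]]$.

\begin{lem}\label{conv}
There is a holomorphic deformation $(Z_\tau)$ of $Z_0$ over a disc, with
a real structure, which agrees with the formal one modulo $\tau^5$ and
has the following property. For small $\tau>0$, the fibre $Z_\tau$ is
smooth and carries a real contact structure, and there is a real
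embedding $\iota:\ell_{q_*}^{(r+2)}\to Z_\tau$ which makes the contact
forms proportional modulo $I_{\ell_{q_*}}^{r+2}$. The line
$\iota(\ell_{q_*})$ tends to $\ell_{p_0}$ as $\tau\to0$.
\end{lem}

\begin{proof}
We express all the data by finitely many analytic equations. Let
$\cX\to S$ be a versal deformation of the compact complex space $Z_0$
\cite{gra}. The formal deformation is induced by a formal arc in $S$.
The relative dualizing sheaf $\omega$ of $\cX$ is invertible. After
shrinking $S$, the square root $\cL$ of $\omega^{-1}|_{Z_0}$ extends to
$\cX$, and such an extension is unique, also over the formal arc.

A relative logarithmic contact form defines the homomorphism
$$\theta\wedge\cdot\ :\ \Omega^2_{\cX/S}\longrightarrow
\omega\otimes\cL=\cL^{-1},$$
where $\Omega^2$ refers to K\"ahler differentials. At a smooth point of
a fibre, such a homomorphism is the same thing as an $\cL$-valued
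1-form. Let $Y_\lambda$ be the neighbourhood $\ell^{(r+2)}$ in the fibre
$t=\lambda$ of $\cD_*$. These spaces form a proper flat family, and
$Y_\lambda\simeq\ell_{q_*}^{(r+2)}$ for $\lambda\ne0$.

Consider the tuples $(s,\lambda,\sigma,\theta,\iota)$ near the given one
on $Z_0$, where $s\in S$, $\lambda\in\R$, and
$$\sigma:\cX_s\to\overline{\cX_s},\qquad
\theta:\Omega^2_{\cX_s}\to\cL^{-1}|_{\cX_s},\qquad
\iota:Y_\lambda\to\cX_s$$
are holomorphic. Morphisms from a proper flat family, and homomorphisms
into a flat coherent sheaf with proper support, are represented by
finite-dimensional complex spaces \cite{pou}, \cite{bin}. So the tuples
form a real-analytic germ. The following conditions define an analytic
subspace of it:
\begin{enumerate}
\item $\sigma$ is an involution and $\iota$ is real;
\item $\sigma$ preserves
$\theta^{\otimes2}:(\Omega^2)^{\otimes2}\to\omega$;
\item the exterior product of $\iota^*\theta$ with the contact form of
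$\cD_*$ vanishes modulo $I_\ell^{r+2}$.
\end{enumerate}
The formal deformation is a formal arc in this subspace, with
$\lambda=t_1^4$. By Artin's approximation theorem \cite{art}, there is a
convergent arc which agrees with it modulo $\tau^5$. Complexifying
$\tau$ gives the family.

Along $Q_i$ its equation is $uv=a_i\tau$ modulo $\tau^2$. So the total
space is smooth, the projection has the local form $\tau=uv$ there, and
the fibres with small $\tau\ne0$ are smooth. On such a fibre
$\cL^2=K^{-1}$, so $\theta\wedge d\theta$ is a holomorphic function,
hence a constant. It is not zero, by continuity at a smooth point of
$Z_0$. Finally $\lambda=a_1^4\tau^4+O(\tau^5)$ is not zero, and $\iota$
is an embedding because it is one at $\tau=0$.
\end{proof}

A deformation with smooth total space, a real structure, and the local
form $\tau=uv$ along the double locus is a {\it real standard
deformation} of $Z_0$. Donaldson and Friedman (\cite{df}, Theorem 4.1)
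show that its fibres, for small $\tau>0$, are twistor spaces of
self-dual structures on the connected sum. Their argument applies to
each $Q_i$ separately. The twistor lines include the real deformations
of those twistor lines of $Z_A$ which miss the $Q_i$.

In particular $\iota(\ell_{q_*})$ is a twistor line of $Z_\tau$, and it
is Legendrian. By Proposition \ref{corr}, we have a LeBrun pair on
$A\#mB$. By Lemma \ref{jets}, its hypersurface has the prescribed
$r$-jet.
\end{proof}

\obs In particular, the Cotton--York tensor of the hypersurface of a
closed pair, and its derivatives, satisfy no pointwise relation beyond
those valid on every conformal 3-manifold.

\subsection{The topology of closed ambients}
When there are no obstructions, one summand is enough.

\begin{thrm}\label{sums}
For all $k\ge1$ and $n\ge0$, there is a LeBrun pair on
$k(S^1\times S^3)\#n\cp2$.
\end{thrm}

\begin{proof}
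Let $\Gamma\subset SO_0(4,1)$ be a Schottky group of rank $j\ge0$. The
quotient of its domain of discontinuity in $S^4$ is a flat pair on
$j(S^1\times S^3)$. This settles the case $n=0$.

For $n\ge1$, let $A$ be this pair with $j=k-1$. Take the Schottky
spheres so small and so far apart that $u=\sum_{\gamma\in\Gamma}|\gamma'|$
converges on the domain of discontinuity. If $g_0$ is the round metric,
then $u^2g_0$ descends to $A$. It has positive scalar curvature, because
$(-6\Delta+12)|\gamma'|=12|\gamma'|^3$. Hence $H^2(Z_A,L)=0$.

Apply the proof of Theorem \ref{main} with $r=0$ and $B=B_n$. The sheaf
$L/I_{\ell_{p_0}}^4L$ is filtered by sums of the bundles $\cO(2-i)$ on
$\ell_{p_0}$, $0\le i\le3$, so its first cohomology vanishes. Therefore
$E=0$, and the conclusion of Lemma \ref{span} holds with $m=1$. We
obtain a pair on $A\#B_n$.
\end{proof}

For the last result it is essential that Theorem \ref{main} makes no
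assumption on $H^2(Z_A,L)$.

\begin{thrm}\label{summand}
Let $X$ be a closed simply-connected 4-manifold, $(M_*,q_*)$ a germ of a
conformal 3-manifold, and $r\ge0$. There is a closed LeBrun pair $(N,M)$
such that $X$ is a connected summand of $N$ and, at some point, $M$ has
the same $r$-jet as $M_*$ at $q_*$.
\end{thrm}

\begin{proof}
The manifold $X\#\overline X\#(S^2\times S^2)\#\cp2$ has an odd,
indefinite intersection form of signature 1. This is the form of a
connected sum of $\cp2$ with copies of $S^2\times S^2$. By Wall's
theorem \cite{wall}, closed simply-connected 4-manifolds with isomorphic
forms become diffeomorphic after adding enough copies of
$S^2\times S^2$. So $X$ is a connected summand of
$d(S^2\times S^2)\#\cp2$ for large $d$. By Theorem \ref{main}, it
remains to construct a closed flat pair with $d(S^2\times S^2)$ as a
connected summand.

Regard a closed hemisphere $\bar H$ of $S^4$ as hyperbolic space with
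its sphere at infinity $S^3$. Let $D_1,D_2\subset\bar H$ be two totally
geodesic closed discs which meet orthogonally in one point. Their
boundaries form a Hopf link, whose components are separated by a torus
$T\subset S^3$.

Consider the tiling of hyperbolic space by compact right-angled
120-cells. Two of its walls are either orthogonal or have disjoint
closures. A ray from the interior of a cell crosses infinitely many
walls, and these leave every compact set. So every point of $S^3$ lies
in arbitrarily small open half-spaces of $\bar H$ bounded by walls.
Choose a minimal covering of $T$ by such half-spaces, with closures
disjoint from $D_1\cup D_2$. By taking them small, we can arrange that
their number $k$ satisfies $2^k\ge d$.

The complement $\Pi\subset\bar H$ of these half-spaces is a compact
manifold with corners. Its boundary consists of pieces of round spheres
meeting at right angles. There are $k$ faces on the walls, and the rest
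of the boundary is $\Pi\cap S^3$. As $\Pi$ misses $T$, we can write
$\Pi\cap S^3$ as a disjoint union of two closed faces
$F_1\supset\partial D_1$ and $F_2\supset\partial D_2$.

Take copies of $\Pi$ indexed by $(\Z/2)^{k+2}$, with one coordinate for
each face. Glue two copies by the identity along a face when their
indices differ in exactly that coordinate. Near a point lying on $j$
faces, the resulting space $A$ is modelled on a neighbourhood in $S^4$,
tiled by the group $(\Z/2)^j$ of reflections in these faces. All these
reflections preserve $(S^4,S^3)$. So $A$ is a closed flat pair, oriented
by giving adjacent copies opposite orientations.

Fix the $k$ coordinates which correspond to the walls. In the four
remaining copies of $\Pi$, consider the double of $D_1$ across $F_1$ and
the double of $D_2$ across $F_2$, starting from the same copy. These are
2-spheres with trivial normal bundles which meet transversally in one
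point. A regular neighbourhood of their union is a punctured
$S^2\times S^2$. We obtain $2^k$ disjoint such neighbourhoods, so
$d(S^2\times S^2)$ is a connected summand of $A$.
\end{proof}

\obs All the non-flat closed pairs constructed here have infinite
fundamental group. We do not know whether there is a simply-connected
closed pair other than $(S^4,S^3)$, nor whether Theorem \ref{summand}
holds for every closed oriented $X$. The construction always produces a
non-empty pole, so it does not decide whether a closed self-dual
Einstein manifold of negative scalar curvature must be locally
symmetric.

\begin{thebibliography}{99}
\bibitem{art} M. Artin, {\it On the solutions of analytic equations},
Invent. Math. {\bf 5} (1968).
\bibitem{ahs} M. F. Atiyah, N. J. Hitchin, I. M. Singer, {\it
Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc.
London A {\bf 362} (1978).
\bibitem{bel} F. A. Belgun, {\it Null-geodesics in complex conformal
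manifolds and the LeBrun correspondence}, J. Reine Angew. Math. {\bf
536} (2001).
\bibitem{bin} J. Bingener, {\it Darstellbarkeitskriterien f\"ur
analytische Funktoren}, Ann. Sci. \'Ecole Norm. Sup. {\bf 13} (1980).
\bibitem{biq} O. Biquard, {\it M\'etriques autoduales sur la boule},
Invent. Math. {\bf 148} (2002).
\bibitem{cp} D. M. J. Calderbank, H. Pedersen, {\it Selfdual Einstein
metrics with torus symmetry}, J. Differential Geom. {\bf 60} (2002).
\bibitem{cs} D. M. J. Calderbank, M. A. Singer, {\it Continued fractions
and Einstein manifolds of infinite topological type},
arXiv:math/0508614.
\bibitem{dl} M. G. Dabkowski, M. T. Lock, {\it On K\"ahler conformal
compactifications of $U(n)$-invariant ALE spaces}, arXiv:1405.4920.
\bibitem{df} S. Donaldson, R. Friedman, {\it Connected sums of self-dual
manifolds and deformations of singular spaces}, Nonlinearity {\bf 2}
(1989).
\bibitem{gov} A. R. Gover, {\it Almost Einstein and Poincar\'e--Einstein
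manifolds in Riemannian signature}, J. Geom. Phys. {\bf 60} (2010).
\bibitem{gra} H. Grauert, {\it Der Satz von Kuranishi f\"ur kompakte
komplexe R\"aume}, Invent. Math. {\bf 25} (1974).
\bibitem{hi} N. J. Hitchin, {\it Linear field equations on self-dual
spaces}, Proc. Roy. Soc. London A {\bf 370} (1980).
\bibitem{hi2} N. J. Hitchin, {\it K\"ahlerian twistor spaces}, Proc.
London Math. Soc. {\bf 43} (1981).
\bibitem{joy} D. D. Joyce, {\it Explicit construction of self-dual
4-manifolds}, Duke Math. J. {\bf 77} (1995).
\bibitem{kap} M. Kapovich, {\it Conformally flat metrics on
4-manifolds}, J. Differential Geom. {\bf 66} (2004).
\bibitem{leb} C. LeBrun, {\it $\mathcal H$-space with a cosmological
constant}, Proc. Roy. Soc. London A {\bf 380} (1982).
\bibitem{leb2} C. LeBrun, {\it Bach-flat K\"ahler surfaces}, J. Geom.
Anal. {\bf 30} (2020).
\bibitem{mp} R. Mazzeo, F. Pacard, {\it Maskit combinations of
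Poincar\'e--Einstein metrics}, Adv. Math. {\bf 204} (2006).
\bibitem{or} P. Orlik, F. Raymond, {\it Actions of the torus on
4-manifolds I}, Trans. Amer. Math. Soc. {\bf 152} (1970).
\bibitem{pou} G. Pourcin, {\it Th\'eor\`eme de Douady au-dessus de $S$},
Ann. Scuola Norm. Sup. Pisa {\bf 23} (1969).
\bibitem{tau} C. H. Taubes, {\it The existence of anti-self-dual
conformal structures}, J. Differential Geom. {\bf 36} (1992).
\bibitem{wall} C. T. C. Wall, {\it On simply-connected 4-manifolds}, J.
London Math. Soc. {\bf 39} (1964).
\bibitem{ward} R. S. Ward, {\it Self-dual space-times with cosmological
constant}, Comm. Math. Phys. {\bf 78} (1980).
\bibitem{ye} Y.-G. Ye, {\it The singular LeBrun transform: complex
conformal and contact geometry}, arXiv:2611.21010.
\end{thebibliography}

\end{document}
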